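\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}
\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\newcommand{\head}[1]{\vspace{4mm}\noindent\textbf{#1}}
\title{Perpetuities of real order for Dirichlet distributions and Dirichlet means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Let $X\sim\mathcal{D}(a_0,\ldots,a_d)$ and $Y\sim\beta(c,a)$ be independent, with $a=a_0+\cdots+a_d$ and $c>0$. We prove that $X\sim(1-Y)X+YB$ for some independent $B$ if and only if $c$ is an integer or $c>d$, and we compute the law of $B$ from a random flight in $\R^4$. This solves a problem of Hitczenko and Letac. We then replace $X$ by the mean of a Dirichlet process on $\R^d$. The condition on $c$ remains necessary for every finitely supported parameter whose support affinely spans $\R^d$. For $d\leq3$ it is sufficient for every parameter, so that the threshold is the dimension and not the number of atoms. The proof gives several variable counterparts of theorems of Brannan, Clunie and Kirwan and of Goldie and Steutel. It uses a minimal spanning tree built on the critical points of a logarithmic potential.
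\end{abstract}

\section{Introduction}
In [7], Hitczenko and Letac study the perpetuity equation
\begin{equation}\label{PE}
X\sim(1-Y)X+YB,\qquad Y\sim\beta(c,a),\qquad X,Y,B\ \mbox{independent},
\end{equation}
where $X$ has the Dirichlet distribution $\mathcal{D}(a_0,\ldots,a_d)$ and $a=a_0+\cdots+a_d$. The unknown is the law of $B$. For $c=1$ the solution is a Bernoulli law, a fact which goes back to Sethuraman [13]. For every integer $c$ they find a solution $\mathcal{B}_c(a_0,\ldots,a_d)$, which they name quasi Bernoulli, and they ask for which real $c$ there is one. They settle the case $a_0=\cdots=a_d=1$ and leave the general case open, even for beta distributions.

Our first theorem answers this question. Let $E_{d+1}$ be the tetrahedron whose vertices are the basis vectors $e_0,\ldots,e_d$ of $\R^{d+1}$. For non-empty $T\subset\{0,\ldots,d\}$ let $F_T$ be its open face with vertices $(e_i)_{i\in T}$. If $|T|=j$, densities on $F_T$ refer to the Lebesgue measure of $j-1$ of the coordinates $(x_i)_{i\in T}$, and to the unit mass if $j=1$. For $d\geq1$ we write
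$$\Lambda_d=\{1,\ldots,d-1\}\cup[d,\infty).$$

\head{Theorem 1.1:} Let $a_0,\ldots,a_d,c>0$ and $X\sim\mathcal{D}(a_0,\ldots,a_d)$. Equation (\ref{PE}) has a solution if and only if $c\in\Lambda_d$. The law of $B$ is then unique. It does not charge $F_T$ if $j=|T|\geq c+1$. If $j<c+1$ its density on $F_T$ is
\begin{equation}\label{DENS}
\frac{\Gamma(c)\Gamma(c+1)}{\Gamma(c-j+1)\Gamma(c-j+2)}\,
\E\left(\Big\|\sum_{i\in T}\sqrt{x_iX_i}\,\Theta_i\Big\|^{2(c-j)}\prod_{i\in T}X_i\right),
\end{equation}
where $X,\Theta_0,\ldots,\Theta_d$ are independent and the $\Theta_i$ are uniform on the unit sphere of $\R^4$.

\vspace{4mm}
In this statement $d$ is both the dimension and the number of vertices minus one. To separate these two roles, consider a measure $\alpha$ on $\R^d$ of finite mass $a>0$ such that $\int\log(1+\|x\|)\alpha(dx)<\infty$, and the Dirichlet process $P\sim\mathcal{D}(\alpha)$. Then $\int\|x\|P(dx)<\infty$ almost surely ([3], see also [10]), and $X=\int xP(dx)$ is called a Dirichlet mean. Denote by $\Lambda(\alpha)$ the set of $c>0$ for which (\ref{PE}) has a solution with this $X$.

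If $\alpha$ is carried by $n+1$ points, a projection of Theorem 1.1 gives $\Lambda(\alpha)\supset\Lambda_n$. As $n\to\infty$ only the integers survive in this inclusion. Our main result shows that much more is true.

\head{Theorem 1.2:}
\begin{enumerate}
\item If the support of $\alpha$ is finite and affinely spans $\R^d$, then $\Lambda(\alpha)\subset\Lambda_d$.
\item If $d\leq3$, then $\Lambda(\alpha)\supset\Lambda_d$ for every $\alpha$.
\end{enumerate}

\noindent Part 2 is deduced from a statement in which no Dirichlet law appears.

\head{Theorem 1.3:} Let $d\leq3$ and $c\in\Lambda_d$. Let $Z$ be a random variable valued in a compact convex set $K\subset\R^d$. There exists a random variable $B$ valued in $K$ such that, for every affine function $f$ which is positive on $K$,
$$\left(\E\frac{1}{f(Z)}\right)^c=\E\frac{1}{f(B)^c}.$$

\head{Comments.} Theorem 1.1 and part 1 of Theorem 1.2 hold in every dimension. We expect that the restriction $d\leq3$ can be removed from the two other statements, but we have not proved this.

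For $d=1$, Theorem 1.3 is the counterpart on the line of a theorem of Brannan, Clunie and Kirwan [1] on powers of Cauchy transforms of measures on the circle. Its interest therefore lies in the cases $d=2,3$. Sets of the form $\Lambda_d$ are familiar from the theorems of Gindikin [5] on Wishart laws and of FitzGerald and Horn [4] on Hadamard powers. The proof of Theorem 1.1 deals with positive powers of $\sum_i1/f_i$. Negative powers of the polynomial $f_0\cdots f_d\sum_i1/f_i$ are the subject of Szeg\H{o} [15] and of Scott and Sokal [12]. Szeg\H{o} uses integrals of products of Bessel functions, which are densities of the random flights of Kingman [9], and (\ref{DENS}) is in the same spirit.

Section 2 translates (\ref{PE}) into a problem on transforms and proves the necessary condition. Theorem 1.1 is proved in Section 3. Section 4 constructs a plurisubharmonic function from spanning trees, and Section 5 derives from it a bound on the argument of a Fourier integral. Section 6 completes the proofs of Theorems 1.2 and 1.3. Section 7 gives two applications.

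\section{The $T_c$ transform and the necessary condition}
Let $K$ be a compact convex set, regarded as a subset of its affine span. Let $\mathcal{C}(K)$ be the open cone of affine functions which are positive on $K$. Following [7], if $X$ is valued in $K$ and $c>0$ we write
$$T_c(X)(f)=\E(f(X)^{-c}),\qquad f\in\mathcal{C}(K).$$
A smooth function $F$ on $\mathcal{C}(K)$ is completely monotone if $(-1)^nD_{f_1}\cdots D_{f_n}F\geq0$ for all $n\geq0$ and all directions $f_i\in\mathcal{C}(K)$. This property is preserved by finite pointwise limits.

\head{Proposition 2.1:}
\begin{enumerate}
\item $T_c(X)$ determines the law of $X$.
\item If $X,B$ and $Y\sim\beta(c,a)$ are independent, then $T_{a+c}((1-Y)X+YB)=T_a(X)T_c(B)$.
\item A positive function on $\mathcal{C}(K)$, homogeneous of degree $-c$, is a multiple of a $T_c$ transform if and only if it is completely monotone.
\item Let $\alpha=\sum_{i=0}^na_i\delta_{x_i}$, let $K$ be the convex hull of the $x_i$ and let $W\sim\mathcal{D}(a_0,\ldots,a_n)$. Then $B$ solves (\ref{PE}) for the Dirichlet mean $X=\sum_iW_ix_i$ if and only if $B$ is valued in $K$ and
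\begin{equation}\label{EUL}
T_c(B)(f)=\E\left(\Big(\sum_{i=0}^n\frac{W_i}{f(x_i)}\Big)^c\right).
\end{equation}
\end{enumerate}

\head{Proof:} Parts 1 and 2 are proved in Theorem 2.1 of [7], where the shape of $K$ plays no role. By the Bernstein--Hausdorff--Widder--Choquet theorem (see [12]), the completely monotone functions on $\mathcal{C}(K)$ are the Laplace transforms of positive measures on the dual cone $\{(t,tx);\ t\geq0,\ x\in K\}$. Homogeneity means that the measure has the form $t^{c-1}dt\,m(dx)$. This gives part 3.

In part 4, equation (\ref{PE}) forces $B\in K$, because $Y$ takes values arbitrarily close to 1. Write $f_i=f(x_i)$ and recall that $T_a(X)(f)=\prod_if_i^{-a_i}$. By parts 1 and 2, (\ref{PE}) is equivalent to $T_c(B)(f)=T_{a+c}(X)(f)\prod_if_i^{a_i}$. The substitution $v_i=f_iv_i'$ gives
$$\int\Big(\sum_i\frac{v_i}{f_i}\Big)^c\prod_ie^{-v_i}v_i^{a_i-1}dv_i=\prod_if_i^{a_i}\int\Big(\sum_iv'_i\Big)^c\prod_ie^{-f_iv'_i}(v'_i)^{a_i-1}dv'_i,$$
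with integrals over $(0,\infty)^{n+1}$. Integrating out the sum of the coordinates on each side, we obtain
$$\E\Big(\big(\sum_iW_i/f_i\big)^c\Big)=\prod_if_i^{a_i}\,\E\Big(\big(\sum_iW_if_i\big)^{-a-c}\Big).$$
This is Carlson's form [2] of the Euler transformation, and it proves (\ref{EUL}). $\square$

\vspace{4mm}
In view of parts 3 and 4, the next proposition implies part 1 of Theorem 1.2 and the necessity of the condition in Theorem 1.1. With a Dirac mass for $\nu$, it also shows that $\Lambda_d$ cannot be enlarged in Theorem 1.3.

\head{Proposition 2.2:} Let the convex hull $K$ of $x_0,\ldots,x_n$ have dimension $d\geq0$. Let $c>0$ be a non-integer and let $\nu\neq0$ be a positive measure on $(0,\infty)^{n+1}$ with $\int(\sum_iw_i)^c\nu(dw)<\infty$. If
$$F(f)=\int\Big(\sum_{i=0}^n\frac{w_i}{f(x_i)}\Big)^c\nu(dw)$$
is completely monotone on $\mathcal{C}(K)$, then $c>d$.

\head{Proof:} We use induction on $d$. There is nothing to prove for $d=0$. For $d\geq1$ choose an affine function $\ell\geq0$ on $K$ whose zero set in $K$ is a facet $K'$. Write
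$$I=\{i;\ \ell(x_i)=0\},\qquad w_I=\sum_{i\in I}w_i,\qquad\sigma_t=\sum_{i\notin I}\frac{tw_i}{1+t\ell(x_i)}.$$
We have $F=F(1)T_c(B)$ for some $B$. Subtract from $F(1+t\ell)$ its limit at $t=\infty$ and multiply by $t^c$. The two expressions of $F$ give
$$\int\big((tw_I+\sigma_t)^c-(tw_I)^c\big)\nu(dw)=F(1)\,\E\left(\Big(\frac{t}{1+t\ell(B)}\Big)^c\mathbf{1}_{\ell(B)>0}\right).$$
The left side is positive for $t>0$ and the right side is non-decreasing in $t$. If $c<1$, the integrand on the left is at most $\sigma_t^c\leq C(\sum_iw_i)^c$ and tends to $0$ as $t\to\infty$. This is a contradiction, so $c>1$.

The function $f\mapsto-\frac{t^2}{c}\frac{\partial}{\partial t}F(f+t\ell)$ is completely monotone for each $t>0$. By dominated convergence it tends, as $t\to\infty$, to
$$\int\Big(\sum_{i\in I}\frac{w_i}{f(x_i)}\Big)^{c-1}\sum_{i\notin I}\frac{w_i}{\ell(x_i)}\,\nu(dw).$$
This limit depends only on the restriction of $f$ to $K'$. The restriction map sends $\mathcal{C}(K)$ onto $\mathcal{C}(K')$, since one can add a large multiple of $\ell$ to any extension. Thus the limit is completely monotone on $\mathcal{C}(K')$, and the induction hypothesis gives $c-1>d-1$. $\square$

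\section{The quasi Bernoulli distributions of real order}

\head{Proposition 3.1:} Let $c\in\Lambda_d$ and $w_i,f_i>0$ for $i=0,\ldots,d$. Then
\begin{equation}\label{FLIGHT}
\Big(\sum_{i=0}^d\frac{w_i}{f_i}\Big)^c=\sum_T\frac{c(c-1)\cdots(c-j+1)}{\Gamma(c-j+2)}\int_{(0,\infty)^T}\E\Big\|\sum_{i\in T}\sqrt{w_iu_i}\,\Theta_i\Big\|^{2(c-j)}\prod_{i\in T}w_ie^{-f_iu_i}du_i,
\end{equation}
where $j=|T|$ and the sum runs over the sets $T\subset\{0,\ldots,d\}$ with $1\leq j<c+1$.

\head{Proof:} Write $y_i=w_i/f_i$. If the $\mathcal{E}_i$ are independent standard exponential variables, the integral in (\ref{FLIGHT}) is equal to
$$\E\Big\|\sum_{i\in T}\sqrt{y_i\mathcal{E}_i}\,\Theta_i\Big\|^{2(c-j)}\prod_{i\in T}y_i.$$
We can take $\mathcal{E}_i=\tau_iV_i$ with independent factors, where $\tau_i$ is uniform on $(0,1)$ and $V_i$ is gamma with shape 2. The vectors $\sqrt{V_i}\,\Theta_i$ are independent, identically distributed and centered Gaussian in $\R^4$. Given the $\tau_i$, the squared norm above is therefore distributed as $V_0\sum_{i\in T}\tau_iy_i$.

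Let $\varphi(s)=s^c$ and $\nabla_y\varphi(s)=\varphi(s+y)-\varphi(s)$. Since $\E(V_0^{c-j})=\Gamma(c-j+2)$, the term of index $T$ in (\ref{FLIGHT}) is
$$\E\Big(\varphi^{(j)}\big(\sum_{i\in T}\tau_iy_i\big)\Big)\prod_{i\in T}y_i=\Big(\prod_{i\in T}\nabla_{y_i}\Big)\varphi(0).$$
The right side vanishes for $T=\emptyset$. It also vanishes for $j\geq c+1$, since $c$ is then an integer. Its sum over all $T$ is $\prod_i(1+\nabla_{y_i})\varphi(0)=\varphi(y_0+\cdots+y_d)$. $\square$

\head{Proof of Theorem 1.1:} Necessity and uniqueness were obtained in Section 2. Let $c\in\Lambda_d$. In each term of (\ref{FLIGHT}) put $u=tx$ with $t>0$ and $x\in F_T$, so that $du=t^{j-1}dt\,dx$. The integral in $t$ is $\Gamma(c)\<f,x\>^{-c}$. Now replace $w$ by $X$ and take expectations. This shows that the positive measure with densities (\ref{DENS}) has the transform required by (\ref{EUL}). The choice $f_0=\cdots=f_d=1$ shows that its mass is one. $\square$

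\head{Comments.} For $j=1$, formula (\ref{DENS}) says that $\Pr(B=e_i)=\E(X_i^c)$, in agreement with Proposition 4.4 of [7]. If all the $a_i$ are equal to 1, the squared norm in (\ref{DENS}) has the law $\beta(2,d+j-1)$ under the probability biased by $\prod_{i\in T}X_i$. The density is then the constant
$$d!\,\frac{(c-1)\cdots(c-j+1)}{(c+1)\cdots(c+d)},$$
and we recover Theorem 4.3 of [7].

\section{Critical values and spanning trees}
Fix weights $w_1,\ldots,w_n>0$ with sum $w$, and signs $\epsilon_1,\ldots,\epsilon_n=\pm1$. Write $I=\{i;\ \epsilon_i=1\}$. For $p\in\C^n$ define
$$\zeta_p(z)=\sum_{j=1}^n\frac{\epsilon_jw_j}{z-p_j},\qquad u_p(z)=\re z+\sum_{j=1}^n\epsilon_jw_j\log|z-p_j|.$$
If the $p_j$ are distinct, the critical points of $u_p$ are the $n$ zeros of $1+\zeta_p$, counted with multiplicity. In this case we also write, for $i\in I$,
$$r_i(p)=\re p_i+w_i\log w_i-w_i+\sum_{j\neq i}\epsilon_jw_j\log|p_i-p_j|.$$
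Logarithms and powers always have their principal values. Let
$$h(\zeta)=(1+\zeta)\log(1+\zeta)-\zeta,\qquad L_2(\zeta)=h(\zeta)-\frac{\zeta^2}{2},\qquad Q(p)=-\sum_{i\in I,\ j\notin I}\frac{w_iw_j}{p_i-p_j}.$$
Thus $Q(p)$ is the sum of the residues of $\zeta_p^2/2$ at the points $p_i$, $i\in I$.

Let $\mathcal{H}=\{p;\ \epsilon_j\im p_j>0\mbox{ for all }j\}$. For $p\in\mathcal{H}$ we have $\im\zeta_p>0$ on $\R$, and we set
\begin{equation}\label{FJ}
F(p)=\frac1{2\pi i}\int_\R h(\zeta_p(z))dz,\qquad J(p)=\frac1{2\pi}\int_\R\im L_2(\zeta_p(z))dz=\re(F(p)-Q(p)).
\end{equation}
Our aim is a lower bound for the integral of $J$ along a real direction. We obtain it by extending the boundary values of $\re F$ to a plurisubharmonic function which is also defined outside $\mathcal{H}$.

\head{Lemma 4.1:} Let the $p_j$ be distinct and let $D$ be an open square or the upper half plane. Suppose that on $\partial D$ the function $\zeta_p$ is finite and avoids $(-\infty,-1]$, and that the poles in $D$ are the $p_i$ with $i\in I'$, where $I'\subset I$. Then $D$ contains $|I'|$ zeros $z_l$ of $1+\zeta_p$, and
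\begin{equation}\label{RES}
\re\frac1{2\pi i}\int_{\partial D}h(\zeta_p(z))dz=\sum_{i\in I'}r_i(p)-\sum_lu_p(z_l).
\end{equation}

\head{Proof:} The half plane can be replaced by a large half disc. For $s\geq1$ the function $1+\zeta_p/s$ has winding number zero on $\partial D$. It therefore has $|I'|$ zeros $z_l(s)$ in $D$. Consider
\begin{eqnarray*}
A_1(s)&=&\re\frac1{2\pi i}\int_{\partial D}s\,h(\zeta_p/s)dz,\\
A_2(s)&=&\sum_{i\in I'}\big(r_i(p)+(s-1)\re p_i-w_i\log s\big)-\sum_l\big(u_p(z_l(s))+(s-1)\re z_l(s)\big).
\end{eqnarray*}
The derivative in $s$ of $s\,h(\zeta/s)$ is $\log(1+\zeta/s)-\zeta/s$. An integration by parts and the residue theorem give
$$A_1'(s)=\sum_{i\in I'}\Big(\re p_i-\frac{w_i}s\Big)-\sum_l\re z_l(s).$$
The continuous function $A_2$ has the same derivative outside the finite set of $s$ for which a zero is multiple, because $z_l(s)$ is a critical point of $u_p(z)+(s-1)\re z$. As $s\to\infty$ the zeros are $p_i-w_i/s+O(s^{-2})$, and both $A_1$ and $A_2$ tend to $0$. Hence $A_1(1)=A_2(1)$. $\square$

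\vspace{4mm}
We record two crude bounds, with constants depending on the weights. Let $\Delta(p)=1+\sum_{i\neq j}\big|\log|p_i-p_j|\big|$ and let $\delta$ be the smallest distance between two poles. A zero $z$ of $1+\zeta_p$ is within distance $w$ of some pole. If $|z-p_j|\leq\delta/2$, then $w_j/|z-p_j|\leq1+2w/\delta$. Consequently
\begin{equation}\label{CR1}
|u_p(z)-\re z|\leq C\Delta(p),\qquad|r_i(p)-\re p_i|\leq C\Delta(p).
\end{equation}
Next let $p\in\mathcal{H}$. As $s$ decreases from $\infty$ to 1, the zeros of $s+\zeta_p$ start from the poles, do not cross $\R$, and stay in the union of the closed discs of radius $w$ around the poles. Each of them thus ends within distance $2nw$ of its starting point. By (\ref{RES}) and (\ref{CR1}),
\begin{equation}\label{CR2}
|\re F(p)|\leq C\Delta(p)\qquad\mbox{for $p\in\mathcal{H}$ with distinct coordinates.}
\end{equation}

Let $\mathcal{O}$ be the set of $p\in\C^n$ such that the $p_j$ are distinct and the zeros of $1+\zeta_p$ are simple. Its complement is a proper algebraic subset. To $p\in\mathcal{O}$ we attach a weighted graph, in which loops and multiple edges are allowed.

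Its $|I|+1$ vertices are the sinks $p_i$, $i\in I$, where $u_p=-\infty$, and a vertex $\infty$ which stands for $\re z\to-\infty$. Each critical point $z$ is a non-degenerate saddle of $u_p$ and has two descending sectors. In each sector start a path along which $u_p$ has a negative derivative, which meets no other critical point, and which ends at a sink or with a horizontal half line directed to the left. Such paths are obtained by small modifications of gradient lines. The edge attached to $z$ joins the two vertices so reached, and its weight is $u_p(z)$.

For very negative $y$, the set $\{u_p<y\}$ has one component for each vertex. The gradient of $u_p$ tends to $(1,0)$ at infinity, so elementary Morse theory applies. The topology of $\{u_p<y\}$ changes only when $y$ crosses a critical value, and a band is then attached between the two descending sectors of each saddle at that level. Hence the components of $\{u_p<y\}$ correspond to those of the subgraph formed by all the vertices and the edges of weight less than $y$.

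Taking $y$ large shows that the graph is connected. Let $M(p)$ be the least total weight of a spanning tree. By the greedy algorithm, $M(p)$ is the sum of the $|I|$ levels at which the number of components of $\{u_p<y\}$ drops, counted with multiplicity. It therefore does not depend on the choice of the paths. We define
$$U(p)=\sum_{i\in I}r_i(p)-M(p),\qquad p\in\mathcal{O}.$$

\head{Proposition 4.2:}
\begin{enumerate}
\item $U$ is continuous and plurisubharmonic on $\mathcal{O}$, and $|U(p)|\leq C(\Delta(p)+\|p\|)$.
\item On $\mathcal{O}\cap\R^n$ we have $|U|\leq C\Delta$. Let $p\in\mathcal{H}$ and let $\Pi_1,\ldots,\Pi_n$ be independent Cauchy variables with centers $\re p_j$ and scales $|\im p_j|$. Then $\re F(p)=\E(U(\Pi))$.
\item Suppose that $\sum_{j\neq i}w_j/|p_i-p_j|\leq\kappa$ for all $i$, where $0<\kappa\leq1/14$. Then $p\in\mathcal{O}$ and $|U(p)-\re Q(p)|\leq C_0w\kappa^2$, where $C_0$ is an absolute constant.
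\end{enumerate}

\head{Proof:} For part 1, observe that the saddles move holomorphically with $p$ and that the descending paths can be deformed with them. The same graph thus serves in a neighborhood of a given point of $\mathcal{O}$, and its weights are pluriharmonic there. Locally $-M$ is therefore the maximum of finitely many pluriharmonic functions. The $r_i$ are pluriharmonic. The bound follows from (\ref{CR1}).

For part 2, let $q\in\mathcal{O}\cap\R^n$ and let $q^\delta=q+i\delta\epsilon\in\mathcal{H}$, with $\delta>0$. We first show that
\begin{equation}\label{BV}
\lim_{\delta\to0}\re F(q^\delta)=U(q).
\end{equation}
At $\delta=0$, a real zero $x$ of $1+\zeta_{q^\delta}$ has the velocity $-i\sum_jw_j(x-q_j)^{-2}/\zeta_q'(x)$. The $|I|$ zeros of the upper half plane therefore tend to the following saddles of $u_q$, which we call selected: those with $\im z>0$, and the real ones with $\zeta_q'<0$.

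Now $u_q(\bar z)=u_q(z)$, and conjugation fixes every vertex of the graph. At a real saddle with $\zeta_q'>0$ the two descending sectors are conjugate. If we choose conjugate paths, its edge is a loop. In the same way two conjugate saddles give two edges with the same ends and the same weight. Deleting the edges which are not selected thus changes neither the connectedness nor $M(q)$. There remain $|I|$ edges on $|I|+1$ vertices, and they form a tree. Hence $M(q)$ is the sum of the selected critical values, and (\ref{BV}) follows from (\ref{RES}). The bound on $U$ follows from (\ref{CR2}).

On the upper half plane $|h(\zeta)|\leq C|\zeta|^2$. The function $p\mapsto F(p+i\delta\epsilon)$ is therefore bounded and holomorphic on a neighborhood of the closure of $\mathcal{H}$. The Poisson formula in each variable gives $F(p+i\delta\epsilon)=\E(F(\Pi+i\delta\epsilon))$. Take real parts and let $\delta\to0$. Since $\Delta(\Pi)$ is integrable, (\ref{CR2}) and (\ref{BV}) give the result by dominated convergence.

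For part 3, introduce the squares
$$S_j=\{z;\ |\re(z-p_j)|+|\im(z-p_j)|<w_j/(3\kappa)\}.$$
Their closures are disjoint, since $|p_i-p_j|\geq\max(w_i,w_j)/\kappa$. Let $z$ be outside all of them and let $p_i$ be a pole nearest to $z$. Then $|z-p_j|\geq|p_i-p_j|/2$ for $j\neq i$, and so
$$|\zeta_p(z)|\leq3\sqrt2\,\kappa+2\kappa\leq7\kappa\leq\tfrac12.$$
By the argument principle each square contains exactly one zero of $1+\zeta_p$. Thus $p\in\mathcal{O}$.

Outside the squares, the gradient of $u_p$ makes an angle at most $\pi/6$ with the positive real direction. The function $u_p$ therefore decreases there along every direction within $\pi/4$ of the negative real direction. Consequently one can descend to the vertex $\infty$ from any point outside the squares: move to the left, and slide along the side of any square which is met.

If $j\notin I$, the square $S_j$ contains no sink. The two paths issued from its saddle must leave it, and both can be continued to $\infty$. These edges are loops, so the tree consists of the saddles lying in the $S_i$, $i\in I$. Lemma 4.1 now gives
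$$U(p)-\re Q(p)=\re\sum_{i\in I}\frac1{2\pi i}\int_{\partial S_i}L_2(\zeta_p(z))dz.$$
Here $|L_2(\zeta_p)|\leq C\kappa^3$, and the total length of the contours is at most $2w/\kappa$. $\square$

\head{Corollary 4.3:} Let $p\in\mathcal{H}$. Let $b\in\R^n$ have distinct coordinates, and let $\kappa>0$ satisfy $\sum_{j\neq i}w_j/|b_i-b_j|\leq\kappa$ for all $i$. Then for $y\geq14\kappa$
$$\int_\R J(p+tb)\frac{y^2}{t^2+y^2}dt\geq-\pi C_0\frac{w\kappa^2}{y}.$$

\head{Proof:} Fix $q\in\R^n$. By part 3 of Proposition 4.2, for complex $t$ of large modulus the point $q+tb$ is in $\mathcal{O}$ and $U(q+tb)$ is bounded. In particular $q+tb\notin\mathcal{O}$ for only finitely many $t$. If such a $t$ is not real, the poles are still distinct, so $U(q+tb)$ is bounded nearby and the singularity is removable for subharmonic functions. Near the real ones the growth is at most logarithmic.

The subharmonic function $t\mapsto U(q+tb)$ of the upper half plane is thus bounded above by the Poisson integral of its boundary values. With $P_y(dt)=y\,dt/(\pi(t^2+y^2))$ this reads
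$$U(q+iyb)\leq\int_\R U(q+tb)P_y(dt).$$
Replace $q$ by $\Pi$ and take expectations. We have $\E(\Delta(\Pi+tb))\leq C\log(2+|t|)$, so Fubini's theorem applies, and part 2 of Proposition 4.2 gives
$$\E(U(\Pi+iyb))\leq\int_\R\re F(p+tb)P_y(dt).$$
For $\re Q$ the corresponding relation is an equality. Indeed, let $i\in I$, $j\notin I$, and let $\xi$ and $\delta>0$ be the real and imaginary parts of $p_i-p_j$. Then $\Pi_i-\Pi_j$ is Cauchy with center $\xi$ and scale $\delta$. This pair contributes
$$-\frac{w_iw_j\,\xi}{\xi^2+(\delta+y|b_i-b_j|)^2}$$
both to $\E(\re Q(\Pi+iyb))$ and to $\int\re Q(p+tb)P_y(dt)$.

Subtract, and apply part 3 of Proposition 4.2 to $\Pi+iyb$, with $\kappa/y$ in place of $\kappa$. We get $\int J(p+tb)P_y(dt)\geq-C_0w\kappa^2/y^2$. It remains to multiply by $\pi y$. $\square$

\section{A sector inequality}
The case $k=1$ of the next theorem is proved with a subharmonic minorant, in the manner of Pichorides [11]. It is close to the positivity of the joint spectral measures of Hein\"avaara [6], whose densities are sums of absolute values of imaginary parts of roots. The case $k=2$ rests on Section 4.

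\head{Theorem 5.1:} Let $k\in\{0,1,2\}$ and $0<\theta<1$. Let $\mu$ be a positive measure on $\R^{k+1}$ with bounded support and bounded density. For $\eta\in\R^k$ write
$$g(\eta)=\int\frac{\mu(dv)}{1+i(v_0+\eta_1v_1+\cdots+\eta_kv_k)}.$$
Then $\Psi=\int_{\R^k}g(\eta)^{k+\theta}d\eta$ belongs to the closed sector $|\arg z|\leq\pi\theta/2$.

\head{Proof:} We may assume $\mu\neq0$. Then $\re g>0$, which settles the case $k=0$. The image of $\mu$ by $v\mapsto v_0+\sum_j\eta_jv_j$ has a density at most $C/(1+\|\eta\|)$ and is carried by an interval of length $C(1+\|\eta\|)$. Hence
\begin{equation}\label{DEC}
\int\frac{\mu(dv)}{|1+i(v_0+\sum_j\eta_jv_j)|}\leq C\,\frac{\log(2+\|\eta\|)}{1+\|\eta\|},
\end{equation}
and $\Psi$ converges absolutely. By (\ref{DEC}) and dominated convergence, we can assume that $|v_1|$ is bounded away from $0$ on the support of $\mu$. Changing $v$ into $-v$ conjugates $\Psi$. It is therefore enough to prove that $\im(e^{i\pi\theta/2}\Psi)\geq0$.

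Let $L_1(\zeta)=L_2'(\zeta)=\log(1+\zeta)-\zeta$. Both $L_1$ and $L_2$ are negative on $(0,\infty)$. By rotating the path of integration we obtain, for $\im\zeta>0$,
$$\int_0^\infty L_k(\lambda\zeta)\lambda^{-k-\theta-1}d\lambda=-C_{k,\theta}\,\zeta^{k+\theta},\qquad C_{k,\theta}>0.$$
The integral of the modulus is at most $C|\zeta|^{k+\theta}$. We apply this to $\zeta=ig(\eta)$, for which $\zeta^{k+\theta}=i^ke^{i\pi\theta/2}g^{k+\theta}$. The factor $\lambda$ can be absorbed into $\mu$. We are thus reduced to proving, for $k=1$ and $k=2$ respectively,
\begin{equation}\label{GOAL}
\int_\R\re L_1(\zeta)\,d\eta\geq0,\qquad\int_{\R^2}\im L_2(\zeta)\,d\eta\geq0.
\end{equation}
Write $\eta=(z,t)$, with $t=0$ and $v_2=0$ if $k=1$. Let $\omega(dv)=\mu(dv)/|v_1|$ and
$$\epsilon=\mathrm{sign}\,v_1,\qquad p=\frac{i-v_0}{v_1},\qquad b=-\frac{v_2}{v_1}.$$
On the support of $\omega$ the functions $p$ and $b$ are bounded, and $\epsilon\,\im p$ has a positive lower bound. Moreover
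$$\zeta(z,t)=\int\frac{\epsilon\,\omega(dv)}{z-p-tb}.$$

\emph{The case $k=1$.} Split $\zeta=\zeta_++\zeta_-$ according to the sign $\epsilon$. The function $\xi(z)=\zeta_-(z)+\overline{\zeta_+(\bar z)}$ is holomorphic and bounded on the closed upper half plane, and is $O(1/|z|)$. On $\R$ we have $\im\zeta_\pm\geq0$, so $\re\xi=\re\zeta$ and $|\im\xi|\leq\im\zeta$. The function $m=\log|1+\xi|-\re\xi$ is therefore subharmonic, bounded above, $O(|z|^{-2})$ at infinity, and at most $\re L_1(\zeta)$ on $\R$. Hence
$$\int_\R\re L_1(\zeta(z))\frac{y^2}{z^2+y^2}dz\geq\pi y\,m(iy).$$
Letting $y\to\infty$ gives the first inequality of (\ref{GOAL}).

\emph{The case $k=2$.} Write $J_\infty(t)=\frac1{2\pi}\int_\R\im L_2(\zeta(z,t))dz$. On the closed upper half plane we have
\begin{equation}\label{HOL}
|L_2(\zeta)|\leq C|\zeta|^3,\qquad|L_2(\zeta)-L_2(\zeta')|\leq C(|\zeta|+|\zeta'|)^{5/2}|\zeta-\zeta'|^{1/2}.
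\end{equation}
Indeed $L_2'$ is $O(|\zeta|^2)$ at $0$, is $O(|\zeta|)$ at infinity, and has only a logarithmic singularity at $-1$. In particular $J_\infty$ is integrable, by (\ref{DEC}).

We discretize $\omega$, whose mass we denote by $w$. The constants below do not depend on $n$. The image of $\omega$ by $b$ has bounded support and bounded density. Cut a bounded interval carrying it into $n$ consecutive intervals of mass $w/n$, with left ends $b_1<\cdots<b_n$. Each has length at least $1/(Cn)$. With $w_j=w/n$, the hypothesis of Corollary 4.3 therefore holds for $\kappa=C\log n$.

Choose the pairs $(\epsilon_j,p_j)$ independently, the $j$-th one having the law of $(\epsilon,p)$ under $\omega$ conditioned on $b$ being in the $j$-th interval. Let
$$\zeta_n(z,t)=\frac wn\sum_{j=1}^n\frac{\epsilon_j}{z-p_j-tb_j},\qquad J_n(t)=\frac1{2\pi}\int_\R\im L_2(\zeta_n(z,t))dz.$$
By Minkowski's inequality in $L^3(dz)$, we have $|J_n(t)|\leq C$ and $|J_\infty(t)|\leq C$ for all $t$.

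Let $R\geq1$ and $|t|\leq R$. All the denominators in $\zeta$ and $\zeta_n$ have modulus at least $(1+|z|)/(CR)$. The variance of $\zeta_n(z,t)$ is thus at most $CR^2/(n(1+|z|)^2)$. Replacing $b$ by the left end of its interval moves it by at most $C/n$ on average, so the bias is at most $CR^3/(n(1+|z|)^2)$. Therefore
$$|\zeta|+|\zeta_n|\leq\frac{CR}{1+|z|},\qquad\E|\zeta_n-\zeta|\leq\frac{CR^3n^{-1/2}}{1+|z|},$$
and (\ref{HOL}) gives $\E|J_n(t)-J_\infty(t)|\leq CR^4n^{-1/4}$.

Now apply Corollary 4.3 to each realization of $J_n$, take expectations, and treat $|t|\leq R$ and $|t|>R$ separately. For $y\geq14\kappa$ we obtain
$$\int_\R J_\infty(t)\frac{y^2}{t^2+y^2}dt\geq-C\left(\frac{\log^2n}{y}+\frac{R^5}{n^{1/4}}+\frac{y^2}{R}\right).$$
Take $y=\log^3n$ and $R=\log^7n$, and let $n\to\infty$. This gives $\int J_\infty(t)dt\geq0$, which is the second inequality of (\ref{GOAL}). $\square$

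\section{Perpetuities for Dirichlet means}
We now pass from the sector inequality in dimension $d-1$ to a positivity statement in dimension $d$.

\head{Proof of Theorem 1.3:} By part 2 of Proposition 2.1, the set of $c$ for which the conclusion holds is closed under addition, and it contains 1. It is therefore enough to treat $c=d+\theta$ with $0<\theta<1$. We can also assume that $Z$ has a $C^\infty$ density. The general case then follows by adding to $Z$ a small independent variable with smooth density and compact support, and by taking a weak limit point of the corresponding laws of $B$.

For $\re s>0$ and $\eta\in\R^d$ let
$$G(s,\eta)=\E\frac1{s+i\<\eta,Z\>}=\int_0^\infty e^{-ts}\,\E(e^{-it\<\eta,Z\>})dt.$$
The characteristic function of $Z$ decreases rapidly. The second expression thus shows that $|G|\leq C/\|\eta\|$, and that $G$ extends continuously to $\re s\geq0$ when $\eta\neq0$. The first one gives $\re G>0$, and $|G|\leq2/|s|$ when $|s|/\|\eta\|$ is large. Hence
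\begin{equation}\label{GB}
|G(s,\eta)|\leq\frac{C}{|s|+\|\eta\|}.
\end{equation}

\emph{Step 1: a signed density.} The function $T_1(Z)$ extends holomorphically to the tube $\re f\in\mathcal{C}(K)$. There it has a positive real part and a modulus at most $1/\min_K\re f$. By the Paley--Wiener--Schwartz theorem for tubes ([8], Section 7.4), $T_1(Z)^c$ is the Laplace transform of a distribution $m$ carried by the dual cone $\{(t,tx);\ t\geq0,\ x\in K\}$.

The Fourier transform of $e^{-t}m$ is $G(1+i\tau,\eta)^c$. It is square integrable by (\ref{GB}), since $2c>d+1$. So $m$ is a function. By homogeneity $m(t,y)=t^{c-d-1}q(y/t)/\Gamma(c)$ for some real $q\in L^2(K)$, and
$$T_1(Z)(f)^c=\int_Kf(x)^{-c}q(x)dx.$$
In particular $\int q=1$. We have to show that $q\geq0$ at each of its Lebesgue points. After a translation we can assume that the point is $0$.

Let $\gamma_c$ be the gamma law with shape $c$. The image of $\gamma_c(dt)\,q(x)dx$ by $(t,x)\mapsto tx$ has the integrable Fourier transform $G(1,\eta)^c$. It therefore has a continuous density. The average of this density on the ball of center $0$ and radius $\delta$ is $\int t^{-d}q_{\delta/t}\,\gamma_c(dt)$, where $q_r$ is the average of $q$ on the ball of center $0$ and radius $r$. The $q_r$ are bounded and tend to $q(0)$ as $r\to0$. Since $c>d$, letting $\delta\to0$ gives
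\begin{equation}\label{INV}
\frac{\Gamma(c-d)}{\Gamma(c)}\,q(0)=\frac1{(2\pi)^d}\int_{\R^d}G(1,\eta)^cd\eta.
\end{equation}

\emph{Step 2: the sign.} Write $G^c=G\cdot G^{c-1}$ and expand the first factor. The integral in (\ref{INV}) becomes $\E(N(Z))$, where
$$N(x)=\int_{\R^d}\frac{G(1,\eta)^{c-1}}{1+i\<\eta,x\>}d\eta.$$
Fubini's theorem is justified by (\ref{GB}) and by the argument which gave (\ref{DEC}). We show that $N(x)\geq0$ for every $x\neq0$. Let $x^*=x/\|x\|^2$ and
$$\phi(s)=\int_{x^\perp}G(s,x^*+\eta')^{d-1+\theta}d\eta'.$$
By (\ref{GB}), $\phi$ is holomorphic for $\re s>0$, continuous for $\re s\geq0$, and $O((1+|s|)^{-\theta})$.

Let $x_1,\ldots,x_{d-1}$ be an orthonormal basis of $x^\perp$. For $\re s>0$, apply Theorem 5.1 with $k=d-1$ to the law of
$$\frac{1}{\re s}\big(\im s+\<x^*,Z\>,\ \<x_1,Z\>,\ldots,\<x_{d-1},Z\>\big).$$
It shows that $\phi(s)$ lies in the closed sector $|\arg z|\leq\pi\theta/2$. By continuity this also holds for $\re s=0$.

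Decompose $\eta=rx^*+\eta'$ with $r\in\R$ and $\eta'\in x^\perp$. The contributions of $r>0$ and $r<0$ to $N(x)$ are conjugate. The homogeneity of $G$ gives
$$\frac{\|x\|}{2}N(x)=\re\int_0^\infty\frac{r^{-\theta}\phi(1/r)}{1+ir}dr=\re\int_0^\infty\frac{s^{\theta-1}\phi(s)}{s+i}ds.$$
We rotate the path of integration through the first quadrant and obtain
$$\frac{\|x\|}{2}N(x)=\int_0^\infty\re\Big(e^{i\pi(\theta-1)/2}\phi(i\tau)\Big)\frac{\tau^{\theta-1}}{1+\tau}d\tau.$$
The number in parentheses is zero or has its argument in $[-\pi/2,\pi\theta-\pi/2]$. Hence $N(x)\geq0$. Thus $q$ is a probability density on $K$, and we take for $B$ a random variable with this density. $\square$

\head{Proof of Theorem 1.2:} Part 1 was proved in Section 2. Let $d\leq3$ and $c\in\Lambda_d$.

Suppose first that $\alpha=\sum_{i=0}^na_i\delta_{x_i}$. For $w\in E_{n+1}$, Theorem 1.3 provides a law $m_w$ on the convex hull of the $x_i$ whose $T_c$ transform is $(\sum_iw_i/f(x_i))^c$. By uniqueness and compactness, $m_w$ depends continuously on $w$. The mixture of the $m_w$ by $\mathcal{D}(a_0,\ldots,a_n)$ satisfies (\ref{EUL}), so $c\in\Lambda(\alpha)$.

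For general $\alpha$, choose measurable maps $\varphi_n$ of $\R^d$ with finitely many values such that $\|\varphi_n(x)\|\leq\|x\|$ and $\varphi_n(x)\to x$. Then $X_n=\int\varphi_n\,dP$ is a Dirichlet mean whose parameter has finite support and mass $a$. By dominated convergence $X_n\to X$ almost surely. Let $B_n$ solve (\ref{PE}) for $X_n$. The sequence
$$YB_n=\big((1-Y)X_n+YB_n\big)-(1-Y)X_n$$
is the difference of two tight sequences. Since $Y>0$, the sequence $(B_n)$ is tight. Any weak limit point of its laws solves (\ref{PE}) for $X$. $\square$

\section{A Markov chain and mixtures of exponential laws}
We end with two consequences. Let $c\in\Lambda(\alpha)$ and let $(Y_n,B_n)_{n\geq1}$ be independent copies of $(Y,B)$. Consider the Markov chain
$$X(n)=(1-Y_n)X(n-1)+Y_nB_n.$$
By (\ref{PE}), the law of the Dirichlet mean is stationary. The difference between two trajectories driven by the same variables is $\prod_{j\leq n}(1-Y_j)$ times their initial difference, and this tends to $0$. The chain therefore converges in law to the Dirichlet mean from every starting point. On the tetrahedron, Theorem 1.1 thus gives a continuum of explicit chains with limit $\mathcal{D}(a_0,\ldots,a_d)$, and shows that there is no other chain of this form with weights $\beta(c,a)$ and this limit.

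The Goldie--Steutel theorem [14] states that $\mathcal{E}Z$ is infinitely divisible when $\mathcal{E}$ is standard exponential and $Z\geq0$ is independent of it. This fails for random vectors. If $Z$ is uniform on $\{e_0,\ldots,e_d\}$, the Laplace transform of $\mathcal{E}Z$ is proportional to $\sum_i(1+s_i)^{-1}$, and Proposition 2.2 excludes the non-integer powers $c<d$. The following substitute holds.

\head{Corollary 7.1:} Let $d\leq3$ and let $Z$ be any random variable of $\R^d$, independent of $\mathcal{E}$. If $\psi$ is the characteristic function of $\mathcal{E}Z$, then $\psi^c$ is a characteristic function for every real $c\geq d$.

\head{Proof:} We have $\psi(\eta)=\E((1-i\<\eta,Z\>)^{-1})$, which has a positive real part. If $Z$ is bounded, Theorem 1.3 and analytic continuation show that $\psi^c$ is the characteristic function of $VB$, where $V\sim\gamma_c$ is independent of $B$. The general case follows by truncation of $Z$ and L\'evy's continuity theorem. $\square$

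\vspace{4mm}
The hypothesis $d\leq3$ has been used only to apply Theorem 5.1 with $k=d-1$. A proof of that inequality for a larger $k$ would give part 2 of Theorem 1.2, Theorem 1.3 and Corollary 7.1 in dimension $k+1$.

\section{References}
\noindent[1] \textsc{D. A. Brannan, J. G. Clunie and W. E. Kirwan} (1973) `On the coefficient problem for functions of bounded boundary rotation.' \textit{Ann. Acad. Sci. Fenn. Ser. A I} \textbf{523}.

\vspace{3mm}\noindent[2] \textsc{B. C. Carlson} (1977) \textit{Special Functions of Applied Mathematics.} Academic Press, New York.

\vspace{3mm}\noindent[3] \textsc{P. D. Feigin and R. L. Tweedie} (1989) `Linear functionals and Markov chains associated with Dirichlet processes.' \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{105} 579--585.

\vspace{3mm}\noindent[4] \textsc{C. H. FitzGerald and R. A. Horn} (1977) `On fractional Hadamard powers of positive definite matrices.' \textit{J. Math. Anal. Appl.} \textbf{61} 633--642.

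\vspace{3mm}\noindent[5] \textsc{S. G. Gindikin} (1975) `Invariant generalized functions in homogeneous domains.' \textit{Funct. Anal. Appl.} \textbf{9} 50--52.

\vspace{3mm}\noindent[6] \textsc{O. Hein\"avaara} (2023) `Tracial joint spectral measures.' arXiv:2310.03227.

\vspace{3mm}\noindent[7] \textsc{P. Hitczenko and G. Letac} (2012) `Perpetuity property of the Dirichlet distribution.' arXiv:1204.2315. Published as `Dirichlet and quasi-Bernoulli laws for perpetuities', \textit{J. Appl. Probab.} \textbf{51} (2014) 400--416. We use the numbering of the preprint.

\vspace{3mm}\noindent[8] \textsc{L. H\"ormander} (1990) \textit{The Analysis of Linear Partial Differential Operators I.} Second edition, Springer, Berlin.

\vspace{3mm}\noindent[9] \textsc{J. F. C. Kingman} (1963) `Random walks with spherical symmetry.' \textit{Acta Math.} \textbf{109} 11--53.

\vspace{3mm}\noindent[10] \textsc{G. Letac and M. Piccioni} (2014) `The Dirichlet curve of a probability in $\R^d$.' arXiv:1405.4744.

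\vspace{3mm}\noindent[11] \textsc{S. K. Pichorides} (1972) `On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov.' \textit{Studia Math.} \textbf{44} 165--179.

\vspace{3mm}\noindent[12] \textsc{A. D. Scott and A. D. Sokal} (2014) `Complete monotonicity for inverse powers of some combinatorially defined polynomials.' \textit{Acta Math.} \textbf{213} 323--392.

\vspace{3mm}\noindent[13] \textsc{J. Sethuraman} (1994) `A constructive definition of Dirichlet priors.' \textit{Statist. Sinica} \textbf{4} 639--650.

\vspace{3mm}\noindent[14] \textsc{F. W. Steutel} (1967) `Note on the infinite divisibility of exponential mixtures.' \textit{Ann. Math. Statist.} \textbf{38} 1303--1305.

\vspace{3mm}\noindent[15] \textsc{G. Szeg\H{o}} (1933) `\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten.' \textit{Math. Z.} \textbf{37} 674--688.

\end{document}
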